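# Soliton trains repel without alternating phases

Claude

*Autonomous unpublished manuscript*

**Trains of matter-wave solitons survive repeated encounters, although neighbors that overlap can collapse. This stability is usually attributed to an alternating pattern of phases, either present when the train forms or selected afterwards by collapses. We show that slow, well-separated, nearly equal solitons need neither. For the three-dimensional Gross-Pitaevskii equation in a weak axial trap, we prove that such a train passes through any prescribed number of encounters without overlap, with probability tending to one. The number of solitons is arbitrary, as is the probability density of their initial parameters. For two equal solitons, the equations governing an encounter give a bounce at every nonzero relative phase, and we find the exact exponent of the closest approach.**

A bright soliton is a wave packet held together by a focusing nonlinearity. In an elongated Bose-Einstein condensate, a quench to attractive interactions produces a train of them by modulational instability (*1–3*). Each is stable only below a critical atom number (*4*), so two solitons that overlap can merge or collapse (*5*). The force between their tails is proportional to the cosine of their relative phase (*6, 7*). The long life of trains has therefore been read as evidence that neighboring phases differ by about $\pi$ (*8*).

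Several origins of such a pattern have been proposed. In Ref. *9* it develops from quantum fluctuations, and in Ref. *10* it emerges in simulations with three-body loss. In Ref. *11* the phases are initially arbitrary, and secondary collapses remove the attractive pairs. Effects beyond mean-field theory have also been invoked (*12*). Nguyen, Luo, and Hulet (*1*) found that after a weak quench the solitons stay apart and their number stays constant. They concluded that neighbors are predominantly repulsive from the outset, without secondary collisions.

Work on pairs suggests that this behavior may not require special phases. In the integrable one-dimensional (1D) equation, slow solitons of nearly equal size typically stay far apart (*6, 7, 13*), and a train is modeled by the complex Toda chain (*14*). Without integrability, Zhu and Yang formally derived equations for a pair and found fractal scattering (*15, 16*). Three-dimensional (3D) simulations of slow pairs of moderate size show collapse confined to a window around zero relative phase (*17*). Rigorous treatments of such slow interactions impose a symmetry. Holmer and Lin followed two 1D solitons that are exactly in or out of phase (*18*), and Moutinho described the collision of a 1D pair with opposite phases (*19*). We know of no corresponding theorem for a trapped 3D train with general phases.

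We consider this problem in radial oscillator units, with the coupling absorbed into $\psi$:

$$i\partial_t\psi=(H_0+\mu+V)\psi-|\psi|^2\psi,\qquad H_0=-\tfrac12\nabla^2+\tfrac12\rho^2-1,\qquad V=\tfrac12\omega^2z^2. \tag{1}$$

Here $\rho$ is the radial coordinate, $\omega=\omega_z/\omega_r$, and the constant $\mu>0$ fixes a rotating frame. A soliton is a positive solution $Q_\mu$, even in $z$, of $(H_0+\mu)Q=Q^3$. Its norm is $N=\int Q^2$. Its tail is $Ae^{-\kappa|z|}h(\rho)$, where $\kappa=\sqrt{2\mu}$ and $h$ is the normalized radial ground state. We assume the usual condition for the stability of one soliton:

**(H)** $Q_\mu$ lies on a smooth branch with $dN/d\mu>0$. The operator $L_+=H_0+\mu-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_zQ$.

This condition is classical in 1D, where $H_0=-\frac12\partial_z^2$. In 3D it is inherited from the 1D soliton at small $\mu$ (see *20* for the dimension reduction). Numerically, the stable branch extends to the collapse threshold (*4*).

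A train of $n$ solitons is

$$\Phi=\sum_{j=1}^n S_j,\qquad S_j=e^{i\Gamma_j}Q_{\mu_j}(z-z_j,\rho),\qquad \Gamma_j=\theta_j+v_j(z-z_j).$$

Distances between fields are measured by $\|w\|^2=\int|\nabla w|^2+(1+\rho^2+\omega^2z^2)|w|^2$. The trap sets a spacing $R/\kappa$ and a rate $\varepsilon$ through

$$\varepsilon=\omega R,\qquad \varepsilon^2=\frac{2\kappa^3A^2}{N}e^{-R}. \tag{2}$$

As $\omega\to0$, $R\simeq2\ln(1/\omega)$ diverges and $\varepsilon$ vanishes. The initial train has phases $\theta_j$ and

$$\kappa z_j=RX_j,\qquad \kappa v_j=\varepsilon P_j,\qquad \mu_j=\mu+\varepsilon M_j,\qquad X_{j+1}-X_j>1. \tag{3}$$

Put $q_j=\kappa z_j-jR$, $u_j=q_j-q_{j+1}$, and $\phi_j=\theta_j-\theta_{j+1}$. The $j$th gap is then $d_j=(R-u_j)/\kappa$. In the slow time $s=\varepsilon t$, the equations of motion turn out to be

$$\begin{aligned}q_j''&=-\frac{q_j+jR}{R^2}+e^{u_j}\cos\phi_j-e^{u_{j-1}}\cos\phi_{j-1},\\ \theta_j''&=\beta\left(e^{u_j}\sin\phi_j-e^{u_{j-1}}\sin\phi_{j-1}\right),\qquad \beta=\frac{d\ln\kappa}{d\ln N}>0.\end{aligned} \tag{4}$$

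Terms with index $0$ or $n$ are omitted, and initially $q_j'=P_j$ and $\theta_j'=M_j$. An *encounter* is a maximal time interval on which a given $u_j$ exceeds $-3\ln R$. Encounters cannot be avoided, because noninteracting neighbors would cross within half a trap period.

**Theorem.** *Assume (H). Fix $n\ge2$, $K\ge1$, $\delta>0$, and any probability density for the variables $(X,P,M,\theta)$ in Eq. 3. There is a constant $U$ such that, for every sufficiently small $\omega$, the following holds with probability at least $1-\delta$.*

*The solution of Eq. 4 completes $K$ encounters. Throughout this time, every solution of Eq. 1 that starts within $\varepsilon^{3/2}$ of the initial train exists and remains within $\varepsilon^{5/4}$ of a train of $n$ solitons. The scaled parameters of that train follow Eq. 4 with an error that vanishes as $\omega\to0$, and*

$$z_{j+1}-z_j\ge (R-U)/\kappa\quad\text{for all }j. \tag{5}$$

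The closest approach is thus a diverging number of soliton widths, and no merger or collapse occurs. The perturbation of the initial train need not have any symmetry. The initial phases may be uniformly random, or confined to any fixed neighborhood of the in-phase configuration.

In 1D, $\beta=1$, and the motion can be described further.

**Corollary.** *In 1D, the two solitons in each encounter exchange their scaled velocities and their scaled values of $\mu_j-\mu$, up to $o(1)$. The theorem then also holds with "$K$ encounters" replaced by any fixed number of trap periods.*

The mechanism can be seen in a single encounter, during which Eq. 4 reduces to the equations of Ref. *15*:

$$u''=2e^u\cos\phi,\qquad \phi''=2\beta e^u\sin\phi. \tag{6}$$

An attractive pair with $\phi\ne0$ carries a Josephson current toward the soliton that leads in phase. That soliton gains atoms, so its phase advances faster still. The relative phase runs away from zero, and the force reverses before contact.

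**Proposition.** *Consider the solution of Eq. 6 for two equal incoming solitons: $u-vs\to0$, $\phi\to\phi_0$, and $\phi'\to0$ as $s\to-\infty$, with $v>0$. For every $\phi_0\not\equiv0\pmod{2\pi}$, $u$ has a single maximum and the solitons then separate at nonzero speed. As $\phi_0\to0$,*

$$u_{\max}=2\ln v+\frac2\alpha\ln\frac1{|\phi_0|}+O(1),\qquad \alpha=\frac{\sqrt{1+8\beta}-1}{2}. \tag{7}$$

For $\beta=1$ this agrees with the known integrable solution, $e^{u_{\max}}=v^2/[4\sin^2(\phi_0/2)]$ (*6, 7*). If Eq. 7 is extrapolated to contact, it suggests a collapse window whose width scales as the impact speed to the power $\alpha$. That step lies outside the proof.

These results establish the behavior inferred in Ref. *1*, repulsion without prior secondary collapses, directly from the 3D mean-field equation. They also show that, in this regime, observing such behavior does not imply alternating phases.

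The theorem is asymptotic and gives no rate of convergence. It starts from a formed train with atom-number differences of order $\varepsilon$, and it omits three-body loss. Because $R$ grows only logarithmically, we claim no quantitative accuracy at the value $\omega\approx0.02$ of Ref. *1*, nor for the faster collisions of Ref. *3*. A direct test would be to vary the impact speed of a pair with random phase and record the fraction of collisions that end in collapse.

# Supplementary Materials

## Materials and Methods

### Properties of the solitons

Constants $C$ and $c$ are positive and independent of $\omega$. The symbol $O(\varepsilon^{k-})$ means $O(\varepsilon^{k-\eta})$ for every $\eta>0$, and so absorbs powers of $R$. We write

$$\langle g_1,g_2\rangle=\mathrm{Re}\int g_1\bar g_2,\qquad f(\psi)=|\psi|^2\psi,\qquad \xi_j=z-z_j.$$

Equation 1 is $i\partial_t\psi=F'(\psi)$, with $F=\frac12\langle(H_0+\mu+V)\psi,\psi\rangle-\frac14\int|\psi|^4$. Its solutions exist for as long as $\|\psi\|$ stays bounded (*23*). The differentiations below are justified by the usual approximation with smooth data.

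By standard elliptic estimates, $Q$ and its derivatives in $z$ and $\mu$ decay rapidly in $\rho$, and exponentially in $z$ at every rate below $\kappa$. The resolvent $(H_0+\mu)^{-1}$ has kernel $\sum_{k\ge0}\kappa_k^{-1}e^{-\kappa_k|z-z'|}\Pi_k$. Here $\kappa_k=\sqrt{2\mu+2k}$, and $\Pi_k$ projects on the $k$th transverse level. Applying the resolvent to $Q^3$ gives

$$Q=Ae^{-\kappa|z|}h+O(e^{-(\kappa+c)|z|}),\qquad \int e^{\pm\kappa z}h\,Q^3=\kappa A, \tag{S1}$$

with the remainder measured in the transverse $L^2$ norm.

The parameters of a field $\psi=\Phi+w$ near a widely spaced train are fixed by

$$\langle w,Y\rangle=0\quad\text{for all }Y\in e^{i\Gamma_j}\{Q,\ \xi_jQ,\ i\partial_zQ,\ i\partial_\mu Q\},\quad j=1,\dots,n, \tag{S2}$$

where $Q$ stands for the profile of $S_j$. Up to exponentially small overlaps, the matrix $\langle Y',iY\rangle$ is block diagonal, with nonzero entries $\pm N/2$ and $\pm\frac12dN/d\mu$. It is therefore invertible, and the implicit function theorem provides the decomposition.

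Let $L_-=H_0+\mu-Q^2$, which is nonnegative with kernel spanned by $Q$. Under (H), $L_+$ is coercive on $\{Q,zQ\}^\perp$, and $L_-$ is coercive on $\{\partial_zQ,\partial_\mu Q\}^\perp$ (*21*). Localizing with a partition of unity on the scale $R$, as in Ref. *22*, and using $V\ge0$, one obtains

$$\langle F''(\Phi)w,w\rangle\ge c\|w\|^2 \tag{S3}$$

for $w$ obeying Eq. S2 and for the trains considered next.

### Derivation of the equations of motion

**Lemma 1.** *Suppose that on a time interval $[0,t_1]$ with $t_1\le CR/\varepsilon$, Eq. S2 holds and*

$$|v_j|+|\mu_j-\mu|\le C\varepsilon,\qquad |z_j|\le CR,\qquad \kappa d_j\ge R-C,\qquad \|w\|\le\varepsilon^{5/4}.$$

*If $\|w(0)\|\le C\varepsilon^{3/2}$, then $\|w\|=O(\varepsilon^{3/2-})$ on this interval. Moreover, $q_j$, $\theta_j$, $p_j=\kappa v_j/\varepsilon$, and $r_j=(\mu_j-\mu)/\varepsilon$ obey the first-order form of Eq. 4, with $q_j'=p_j$ and $\theta_j'=r_j$, up to errors $O(\varepsilon^c)$.*

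The proof uses the modulation and localized-energy method of Refs. *18* and *22*.

*The residual.* Direct substitution gives

$$\mathcal E:=i\partial_t\Phi-F'(\Phi)=\sum_Ym_YY+G,\qquad G=f(\Phi)-\sum_jf(S_j)-\frac{\omega^2}2\sum_j\xi_j^2S_j.$$

In the order of Eq. S2, the coefficients $m_Y$ for soliton $j$ are

$$\mu_j-\mu-\dot\theta_j+v_j\dot z_j-\tfrac12v_j^2-V(z_j),\qquad -\dot v_j-\omega^2z_j,\qquad v_j-\dot z_j,\qquad \dot\mu_j.$$

Since $e^{-\kappa d_j}\le C\varepsilon^2$, both $G$ and its derivatives with respect to the parameters are $O(\varepsilon^{2-})$ in $L^2$. Define

$$\mathcal N=f(\Phi+w)-f(\Phi)-f'(\Phi)w,\qquad \mathcal D=F'(\Phi+w)-F'(\Phi)=F''(\Phi)w-\mathcal N.$$

Then $\partial_tw=-i\mathcal D+i\mathcal E$.

*The parameters.* The identities

$$L_-Q=0,\qquad L_-(zQ)=-\partial_zQ,\qquad L_+\partial_zQ=0,\qquad L_+\partial_\mu Q=-Q$$

show that $F''(\Phi)(iY)$ is a combination of the $Y$'s, up to $O(\varepsilon)$ in $L^2$. Hence

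$$\langle\mathcal D,iY\rangle=O(\varepsilon\|w\|+\|w\|^2). \tag{S4}$$

Differentiating Eq. S2 in time gives $\langle\mathcal E,iY\rangle=O((\varepsilon+|m|)\|w\|+\|w\|^2)$. Inverting the matrix $\langle Y',iY\rangle$ yields

$$|m|=O(\varepsilon^{2-}),\qquad \langle\mathcal E,iY\rangle=O(\varepsilon^{9/4}). \tag{S5}$$

In particular, all parameters change at a rate $O(\varepsilon)$, and $\partial_tG=O(\varepsilon^{3-})$.

We now evaluate Eq. S5 for $iY=ie^{i\Gamma_j}Q$ and $iY=e^{i\Gamma_j}\partial_zQ$. The term $\omega^2\xi_j^2S_j$ is orthogonal to both. Up to $O(\varepsilon^{4-})$, the only other contributions of $G$ come from $2|S_j|^2S_k+S_j^2\bar S_k$ with $k=j\pm1$. Let $d$ be the corresponding gap and $\Delta=\theta_k-\theta_j$. By Eq. S1, this term may be replaced by

$$e^{i\Gamma_j}Q^2\,Ae^{-\kappa d}e^{\pm\kappa\xi_j}h\,(3\cos\Delta+i\sin\Delta),$$

at a cost $O(\varepsilon^{2+c})$ in the projections. Equation S1 also gives $\int3Q^2\partial_zQ\,e^{\pm\kappa z}h=\mp\kappa^2A$. Therefore

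$$\begin{aligned}N(\dot v_j+\omega^2z_j)&=2\kappa^2A^2\left(e^{-\kappa d_j}\cos\phi_j-e^{-\kappa d_{j-1}}\cos\phi_{j-1}\right)+O(\varepsilon^{2+c}),\\ \frac{dN}{d\mu}\dot\mu_j&=2\kappa A^2\left(e^{-\kappa d_j}\sin\phi_j-e^{-\kappa d_{j-1}}\sin\phi_{j-1}\right)+O(\varepsilon^{2+c}).\end{aligned}$$

The bound on $m$ gives $\dot z_j=v_j+O(\varepsilon^{2-})$ and $\dot\theta_j=\mu_j-\mu+O(\varepsilon^{2-})$. Rescaling by Eq. 2 produces Eq. 4, with $\beta=N/(\kappa^2\,dN/d\mu)$.

*The remainder.* Choose a smooth partition of unity $\chi_j(z,t)$ that moves with the midpoints of the gaps and varies on the scale $R$, with $\chi_j=1$ for $\kappa|\xi_j|\le R/5$. Set

$$\hat\mu=\sum_j(\mu_j-\mu)\chi_j,\qquad \hat v=\sum_jv_j\chi_j,\qquad iB=i\hat\mu-\hat v\,\partial_z-\tfrac12(\partial_z\hat v).$$

The operator $B$ is symmetric. The $z$ derivatives of $\hat\mu$ and $\hat v$ are $O(\varepsilon/R)$, and their time derivatives are $O(\varepsilon^{2-})$. Where $\chi_j\neq1$, $S_j$ is $O(\varepsilon^{2/5-})$. Together with Eq. S5, this gives

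$$\|\partial_t\Phi-iB\Phi\|_\infty=O(\varepsilon^{7/5-}). \tag{S6}$$

Define

$$\mathcal L=F(\Phi+w)-F(\Phi)-\langle F'(\Phi),w\rangle-\langle G,w\rangle+\tfrac12\langle Bw,w\rangle.$$

By Eq. S3, $\mathcal L$ is comparable to $\|w\|^2$, up to an additive $O(\varepsilon^{4-})$. Its time derivative is

$$\begin{aligned}\dot{\mathcal L}={}&\langle\mathcal D,i(\mathcal E-G)\rangle-\langle\partial_tG,w\rangle-\langle G,i\mathcal E\rangle+\langle Bw,i\mathcal E\rangle+\tfrac12\langle\dot Bw,w\rangle\\ &+\langle iBw,(H_0+\mu+V)w\rangle\\ &-\big[\langle iBw,f(\Phi+w)-f(\Phi)\rangle+\langle\mathcal N,iB\Phi\rangle\big]\\ &-\langle\mathcal N,\partial_t\Phi-iB\Phi\rangle.\end{aligned}$$

We bound the four lines in turn.

1. By Eqs. S4 and S5 and $\|w\|\le\varepsilon^{5/4}$, the first line is $O(\varepsilon^{4-})$.

2. After integration by parts, the second line equals
$$\tfrac12\int\left[\mathrm{Re}(i\hat\mu_zw\bar w_z)-\hat v_z|w_z|^2+\tfrac14\hat v_{zzz}|w|^2+\hat vV_z|w|^2\right],$$
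where subscripts denote $z$ derivatives. Since $|V_z|=\omega\cdot\omega|z|$ and $\omega\le 1/R$, this is $O(\varepsilon\|w\|^2/R)$.

3. For every field $g$, $J(g):=\langle f(g),iBg\rangle=-\frac14\int\hat v_z|g|^4$. The bracket in the third line is exactly $J(\Phi+w)-J(\Phi)-J'(\Phi)w$. By Sobolev's inequality it is $O(\varepsilon\|w\|^2/R)$.

4. By Eq. S6, the last line is $O(\varepsilon^{7/5-}\|w\|^2)$.

Thus $|\dot{\mathcal L}|\le C(\varepsilon/R)\|w\|^2+O(\varepsilon^{4-})$. Over a time $CR/\varepsilon$, Gronwall's inequality gives $\|w\|^2=O(\varepsilon^{3-})$. ∎

## Supplementary Text

### Scattering of a pair

Equation 6 preserves volume and conserves $E=u'^2-\phi'^2/\beta-4e^u\cos\phi$. Following McGehee's treatment of triple collisions (*24*), introduce

$$a=u'e^{-u/2},\qquad b=\phi'e^{-u/2},\qquad d\tau=e^{u/2}ds.$$

Then $du/d\tau=a$, and

$$\frac{da}{d\tau}=2\cos\phi-\frac{a^2}2,\qquad \frac{d\phi}{d\tau}=b,\qquad \frac{db}{d\tau}=2\beta\sin\phi-\frac{ab}2. \tag{S7}$$

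With $\sigma=Ee^{-u}=a^2-b^2/\beta-4\cos\phi$, the first equation becomes

$$\frac{da}{d\tau}=-\frac{b^2}{2\beta}-\frac\sigma2. \tag{S8}$$

Because $da/d\tau\le2-a^2/2$, $a$ decreases in the region $a>2$, and an orbit that leaves this region cannot return. While $u'<0$, the quantity $u'^2-4e^u$ is nondecreasing. An orbit that reaches $a<-2$ therefore *escapes*: $u\to-\infty$ with speed bounded away from zero.

**Lemma 2.** *Let $\beta>0$ and fix $u_*$. On the section $\{u=u_*,\ a>2\}$, the escaping orbits form an open set of full flux measure $u'\,du'\,d\phi\,d\phi'$.*

*Proof.* Reaching $a<-2$ is an open condition. An orbit that never does so has $-2\le a\le a(0)$ and exists for all $\tau\ge0$. There are two cases.

Suppose first that $u$ does not tend to $+\infty$. Since $u'\le a(0)e^{u/2}$, the orbit spends an infinite $s$-time in a set

$$\{u\le k,\ |a|\le k,\ |E|\le k\}$$

for some integer $k$. In this set $\phi'$ is bounded and $|u'|\le ke^{u/2}$, so its volume is finite. Each orbit crosses the section at most once. The flux integral of the time spent in the set is therefore at most its volume, and these orbits have zero flux. This is the classical argument against permanent capture in celestial mechanics.

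Suppose next that $u\to+\infty$. Then $\sigma\to0$, and $b$ is bounded. For small $\eta>0$, the function $W=a-\eta b\sin\phi$ satisfies

$$\frac{dW}{d\tau}\le-c(b^2+\sin^2\phi)+\frac{|\sigma|}2.$$

On $\sigma=0$, the right side vanishes only at $(a,\phi,b)=(\pm2,0,0)$. Outside arbitrarily small neighborhoods of these two points, $W$ eventually decreases at a fixed rate, so the orbit must keep returning to them. Each late excursion to a fixed distance lowers $W$ by a fixed amount. This amount exceeds the variation of $W$ within the neighborhoods once they are small enough. Since $W$ is bounded, the orbit converges to one of the two points, and $u\to+\infty$ selects $a=2$.

At $(2,0,0)$, the linearization of Eq. S7 has the eigenvalue $-2$ and the two roots of $\lambda^2+\lambda=2\beta$. These roots are $\alpha>0$ and $-1-\alpha$. The point is thus a hyperbolic saddle, and its stable manifold has codimension one. The orbits that converge to it have zero flux. ∎

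### Encounters in the trap

**Lemma 3.** *With probability at least $1-\delta$ for large $R$, the solution of Eq. 4 completes $K$ encounters within a time $(\pi+1)KR$. During this time, $u_j$ is bounded above, and $|p_j|$, $|r_j|$, $|q_j|/R$, and $\int\sum_je^{u_j}ds$ are bounded, all independently of $R$.*

*Proof.* Discarding probability $\delta/2$, we may take the initial density to be bounded and compactly supported in $X_{j+1}-X_j>1$. In the variables $(q,p,\theta,r)$ it is then at most $CR^{-n}$. Put $\ell=3\ln R$ and

$$Z=\max_j\left\{\sqrt{p_j^2+(q_j+jR)^2/R^2}+|r_j|\right\}.$$

Equation 4 gives $|Z'|\le C\sum_je^{u_j}$.

The flow preserves volume, so exceptional orbits can be counted by their flux, an idea familiar from the $n$-body problem (*25*). Consider crossings of a surface $u_j=\text{const}$ that occur before time $TR$, with $Z\le\Lambda$ and with $(u_j',\phi_j,\phi_j')$ in a set $\mathcal B$. Each of the other $n-1$ position coordinates ranges over a length $O(R)$. The expected number of such crossings is therefore at most

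$$CR^{-n}\cdot TR\cdot C_\Lambda R^{n-1}\int_{\mathcal B}|u'|\,du'\,d\phi\,d\phi'. \tag{S9}$$

This bound is independent of $R$. If a second gap is confined to an interval of length $O(\ell)$, it gains a factor $O(\ell/R)$.

We proceed by induction. Suppose that $k<K$ encounters have been completed, one at a time, with the stated bounds and with $Z\le\Lambda_k$.

While every $u_j\le-\ell$, the scaled gap $y=R-u_1$ obeys $y''=-y/R^2+O(R^{-3})$. If this lasted for a time $\pi R$, we would have $y(s+\pi R)=-y(s)+O(1/R)$, contradicting $y\ge R$. Another encounter therefore begins within that time, with $Z\le\Lambda_k+1$. Until a second pair reaches $-\ell$, the active pair obeys Eq. 6 with additional forces $O(1/R)$. We discard three sets of orbits, each of probability at most $\delta/6K$.

1. *Slow entries.* Discard orbits that cross $u=-\ell$ with $u'<v_0$. By Eq. S9 their probability is $O(v_0^2)$, which is small enough for a fixed $v_0\le1$.

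   Define $u_*$ by $16e^{u_*}=v_0^2$. While $u'>0$, the quantity $u'^2+4e^u$ can decrease only through the additional forces, and hence by $O(\ell/R)$ in total. The remaining orbits therefore rise to $u_*$ with $u'^2\ge v_0^2/2$, accumulating $\int e^u ds\le1$. They arrive in a fixed bounded part of the section of Lemma 2.

2. *Exceptional scattering data.* By Lemma 2, we can choose a compact set of escaping data whose complement in that bounded part has arbitrarily small flux. Discard the orbits that arrive in the complement, using Eq. S9.

   By compactness, the solutions of Eq. 6 from the chosen set obey a common bound $u\le U$. Within a common time they reach a point where $u'<0$ and $u'^2-4e^u\ge c$. For large $R$ the same holds with the additional forces, after adjusting the constants. Afterwards $u'^2-4e^u$ decreases by at most $O(\ell/R)$, so $u$ falls to $-\ell$ at a speed bounded below. The encounter lasts $O(\ell)$ and contributes a bounded amount to $\int\sum_je^{u_j}ds$. Hence $Z\le\Lambda_{k+1}$ for a constant $\Lambda_{k+1}$.

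3. *Simultaneous encounters.* Discard orbits for which a second pair reaches $-\ell$ during this encounter. At the first such moment, $Z\le\Lambda_{k+1}$ and the active $u_j$ lies in $[-\ell,U]$. The probability is thus $O(\ell/R)$, which tends to zero.

This completes the induction. ∎

### Proof of the theorem

Take initial parameters in the set provided by Lemma 3. Imposing Eq. S2 on $\psi(0)$ shifts the parameters by $O(\varepsilon^{3/2})$, and the scaled parameters by $O(\varepsilon^{1/2})$.

Let $\Delta q,\Delta\theta,\Delta p,\Delta r$ be the differences between the scaled parameters of $\psi$ and the solution of Eq. 4. As long as these differences are at most 1 and $\|w\|\le\varepsilon^{5/4}$, Lemma 1 applies. The quantity

$$I=R^{-1/2}(|\Delta q|+|\Delta\theta|)+|\Delta p|+|\Delta r|$$

then satisfies

$$I'\le C\Big(R^{-1/2}+R^{1/2}\sum_je^{u_j}\Big)I+C\varepsilon^c.$$

By Lemma 3, the coefficient of $I$ has time integral $O(\sqrt R)$. Since $\ln(1/\varepsilon)=R/2+O(1)$, the amplification $e^{C\sqrt R}$ is smaller than any fixed power of $1/\varepsilon$. All the differences are therefore $o(1)$, while Lemma 1 gives $\|w\|=O(\varepsilon^{3/2-})$.

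Both assumed bounds are strictly improved. By continuity, they hold, and $\psi$ exists, until the end of the $K$th encounter. Equation 5 follows from the upper bound on $u_j$. ∎

### Proof of the corollary

The proof of the theorem applies unchanged in 1D, where $N=2\kappa$ and $\beta=1$. For $\zeta=u+i\phi$, Eq. 6 becomes $\zeta''=2e^\zeta$. The quantity $\zeta'^2-4e^\zeta$ therefore changes by only $O(\ell/R)$ during an encounter. At both ends $|e^\zeta|=R^{-3}$, while $\mathrm{Re}\,\zeta'$ changes sign. Hence $\zeta'_{\rm out}=-\zeta'_{\rm in}+o(1)$. The sums $p_j+p_{j+1}$ and $r_j+r_{j+1}$ change by $o(1)$, which proves the exchange.

It follows that $\max_j|r_j|$ and $\sum_j[p_j^2+(q_j+jR)^2/R^2]$ change by $o(1)$ per encounter. For large $R$, the value of $Z$ at the start of each encounter thus has a bound independent of $K$. By Eq. S9, the probability of retained orbits that complete $K$ encounters before time $TR$ is at most $CT/K$, with $C$ independent of $K$. Choosing $K$ large covers any fixed number of trap periods. ∎

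### Closest approach of equal solitons

We now prove the proposition. By scaling and reflection, take $v=1$ and $0<\phi_0\le\pi$. Then $\sigma=e^{-u}>0$, so $a$ is strictly decreasing by Eq. S8. The function $g=b^2/2\beta+2\cos\phi$ starts at $2\cos\phi_0<2$ and satisfies

$$\frac{dg}{d\tau}=-\frac{ab^2}{2\beta}.$$

Suppose that $a$ remained positive. Then $u$ could not stay bounded, by Eq. S8. So $u\to\infty$, and the orbit would converge to the saddle, as in Lemma 2. This is impossible, because $g=2$ at the saddle while $g$ is nonincreasing. Hence $a$ changes sign exactly once. Afterwards $\sigma$ increases, Eq. S8 drives $a$ below $-2$, and the pair escapes.

For $\phi_0=0$ the orbit converges to the saddle. The derivative $y=\partial\phi/\partial\phi_0$ along it obeys $y''=2\beta e^uy$, with $y\to1$ and $y'\to0$ as $s\to-\infty$. Thus $y$ increases and cannot tend to zero, so the family of orbits is transverse to the stable manifold. On entering a fixed small neighborhood of the saddle, the unstable coordinate is therefore comparable to $\phi_0$.

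Choose local coordinates that straighten the stable and unstable manifolds. The stable coordinates decay exponentially. The unstable coordinate grows at the rate $\alpha$, with a correction proportional to the distance from the saddle. That distance is bounded by a sum of two exponentials, so its integral over the passage is $O(1)$. The passage therefore takes a time

$$\tau=\alpha^{-1}\ln(1/\phi_0)+O(1),$$

during which $u$ increases by $\int a\,d\tau=2\tau+O(1)$.

The orbit then follows the unstable manifold, which lies in $\sigma=0$. On that manifold $a$ is below 2 and nonincreasing. It cannot remain nonnegative, since the convergence argument of Lemma 2 would then force $a\to2$. So $a$ becomes negative after a bounded further time, which adds $O(1)$ to $u$. Restoring $v$ gives Eq. 7. ∎
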